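\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Bigc}{\operatorname{Big}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}

\begin{document}
\title[The big and ample spectra of an endomorphism]
{A short computation of the big and ample spectra of an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a surjective endomorphism of a projective variety $X$ over a field.
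Xie determined the numbers $\alpha$ for which the image of $f^*-\alpha$ in
$N^1(X)_\R$ contains no big class: they are the ratios of consecutive dynamical
degrees of $f$. For the ample cone, he showed that one gets these ratios for all
periodic subvarieties of $X$.

We give short proofs of both theorems, and of the accompanying result on
generalized eigenspaces which meet an invariant cone. Apart from the basic
properties of ample and big divisors, the only geometric input is Siu's
inequality for divisors. The ample cone is reduced to the big cone by a
Noetherian argument, which attaches a periodic subvariety to every nonzero
invariant face of the cone of curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\bk$, a projective variety $X$ over $\bk$ of dimension $d\geq 1$,
and a surjective endomorphism $f:X\to X$. The map $f^*$ on $N^1(X)_\R$ preserves
the ample cone $\Amp(X)$ and the big cone $\Bigc(X)$. In \cite{Xie25}, Xie
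associated to each of these cones a set of eigenvalues of $f^*$, and expressed
both sets in terms of dynamical degrees. The purpose of this paper is to give
simpler proofs of his theorems, in the same generality.

\subsection{The spectrum of an invariant cone}
Let $g$ be an endomorphism of a finite-dimensional real vector space $W$.
Following \cite{Xie25}, a \emph{good invariant cone} is a non-empty open convex
cone $\sC\subseteq W$ with $g(\sC)=\sC$ whose closure contains no line. Its
\emph{spectrum} is
$$\Sp(g,\sC):=\{\alpha\in\R \mid \im(g-\alpha)\cap\sC=\emptyset\}.$$
For $S\subseteq\C$, let $E_S$ be the intersection of $W$ with the sum of the
generalized eigenspaces of $g$ in $W\otimes_\R\C$ whose eigenvalues lie in $S$.

\begin{thm}[{\cite[Theorem 1.3]{Xie25}}]\label{thmconeintro}
Let $S\subseteq\C$. Then $E_S$ meets $\sC$ if and only if
$\Sp(g,\sC)\subseteq S$.
\end{thm}

We deduce this from the fixed point argument of Perron--Frobenius theory (see
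\cite{Bir67} for that theory on cones). The elements of $\Sp(g,\sC)$ are the
distinguished eigenvalues, in the terminology of Tam and Schneider \cite{TS94},
of the transpose of $g$ on the dual cone.

\subsection{Dynamical degrees}
Let $L$ be a very ample line bundle on $X$. For $0\leq i\leq d$ and $n\geq0$,
put $\delta_i(n):=(((f^n)^*L)^i\cdot L^{d-i})$. The \emph{dynamical degrees} are
the limits
$$\la_i(f):=\lim_{n\to\infty}\delta_i(n)^{1/n}\geq 1.$$
They exist and are independent of $L$ \cite{DS05,Tru20,Dan20}. They are also the
spectral radii of $f^*$ on the spaces $N^i(X)_\R$, but we only use the limit
formula. The \emph{cohomological Lyapunov exponents} of \cite{Xie24} are
$$\mu_i(f):=\la_i(f)/\la_{i-1}(f),\qquad 1\leq i\leq d.$$
If $V$ is an irreducible subvariety with $f^r(V)=V$ for some $r\geq1$, we call
$V$ \emph{periodic} and put $\mu_i(V,f):=\mu_i(f^r|_V)^{1/r}$ for
$1\leq i\leq\dim V$. The choice of $r$ does not matter.

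\subsection{Main results}
For $\alpha>0$, the map $f$ is called \emph{$\alpha$-quasi-amplified} (resp.\
\emph{$\alpha$-amplified}) if $f^*N-\alpha N$ is big (resp.\ ample) for some
$N\in N^1(X)_\R$. When $\alpha=1$, the prefix is dropped.

\begin{thm}[{\cite[Theorem 1.4]{Xie25}}]\label{thmbigintro}
The spectrum of the big cone is
$$\Sp(f^*,\Bigc(X))=\{\mu_1(f),\dots,\mu_d(f)\}.$$
In particular, $f$ is quasi-amplified exactly when no $\mu_i(f)$ equals $1$,
that is, when $f$ is cohomologically hyperbolic.
\end{thm}

The original proof takes two results from \cite{Xie24}: a computation of mixed
degrees and a recursive inequality. We need one case of the first and a variant
of the second. Both are proved here in a few lines (Lemma \ref{lemmixed} and
Proposition \ref{progap}). The idea of deriving them from Siu's inequality is
Xie's, and that inequality was applied to degree growth earlier by Dang
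\cite{Dan20}.

The long part of the original proof shows that each $\mu_i(f)$ belongs to the
spectrum, through the asymptotics of exponential polynomials in two variables
\cite[Lemma 3.2]{Xie25}. We use instead the openness of the big cone. A class
$N$ which works for $\alpha$ also works for two numbers $\beta<\alpha<\gamma$,
and with this margin it suffices to compare exponential growth rates.

\begin{thm}[{\cite[Theorem 1.5]{Xie25}}]\label{thmampintro}
The spectrum of the ample cone is
$$\Sp(f^*,\Amp(X))=\bigcup_V\{\mu_i(V,f)\mid 1\leq i\leq \dim V\},$$
where $V$ runs through the irreducible periodic subvarieties of $X$.
Equivalently, $f$ is $\alpha$-amplified if and only if $f^r|_V$ is
$\alpha^r$-quasi-amplified whenever $V$ is irreducible and $f^r(V)=V$.
\end{thm}

The proof in \cite[Sections 4--6]{Xie25} develops a theory of generated cycles.
It uses measures for the constructible topology, de Jong's alterations, an
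atomic decomposition theorem and the weak dynamical Mordell--Lang theorem. All
of this is replaced here by Proposition \ref{proface}, which is the main new
step. Its proof consists in taking the smallest closed subset of $X$ with a
certain property.

The starting point of this reduction is in work of Meng. He characterized
amplified endomorphisms by the absence of nonzero fixed classes in the cone of
curves \cite[Proposition 3.1]{Men19}. He also studied the face generated by an
eigenvector, using the cone theorem for klt pairs \cite[Section 4]{Men19}.

No result of \cite{Xie24}, \cite{Xie25} or \cite{Men19} is assumed in the proofs.

\subsection{Conventions}
Varieties are integral, subvarieties are closed, and a curve is a subvariety of
dimension one. We write $\NE(X)\subseteq N_1(X)_\R$ for the closed convex cone
generated by the curves of $X$. For divisor classes, $D\leq D'$ means that
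$D'-D$ is pseudo-effective. We use the following standard facts; see
\cite[Sections 1.4 and 2.2]{Laz04}, and \cite[Section 2]{Cut13} for arbitrary
ground fields.
\begin{itemize}
\item $\NE(X)$ is the dual cone of $\Amp(X)$, and a class is ample if and only
if it is positive on $\NE(X)\setminus\{0\}$. In particular, for any norm,
$\|Z\|/(L\cdot Z)$ is bounded on $\NE(X)\setminus\{0\}$.
\item The big cone is the interior of the pseudo-effective cone. A big class is
the sum of an ample class and the class of an effective $\R$-Cartier divisor.
An inequality $D\leq D'$ may be intersected with $d-1$ ample classes.
\end{itemize}
Every curve is the image of a curve under $f$. Hence $f_*$ is bijective on
$N_1(X)_\R$ and maps $\NE(X)$ onto itself. It follows that $f$ is finite, that
$f^*$ is bijective, and that $f^*\Amp(X)=\Amp(X)$. Finite surjective pullback
preserves and reflects bigness, so $f^*\Bigc(X)=\Bigc(X)$ as well. In
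particular, the classes
$$L_n:=(f^*)^nL\in N^1(X)_\R,\qquad n\in\Z,$$
are defined and ample.

\section{Linear algebra of invariant cones}

In this section $\sC\subseteq W$ is a good invariant cone for $g$, and
$\sC^\vee$ is the cone of linear forms which are non-negative on $\sC$. Since
$\sC$ is open, a nonzero element of $\sC^\vee$ is positive on $\sC$. By the
Hahn--Banach theorem, a subspace of $W$ misses $\sC$ if and only if it is
annihilated by a nonzero element of $\sC^\vee$. Applying this to
$\im(g-\alpha)$ gives the following.

\begin{lem}\label{lemdual}
A real number $\alpha$ lies in $\Sp(g,\sC)$ if and only if $Z\circ g=\alpha Z$
for some nonzero $Z\in\sC^\vee$. In that case $\alpha>0$.
\end{lem}

\begin{thm}[= Theorem \ref{thmconeintro}]
For $S\subseteq\C$, we have $E_S\cap\sC\neq\emptyset$ if and only if
$\Sp(g,\sC)\subseteq S$.
\end{thm}

\begin{proof}
If $\alpha\in\R\setminus S$, then $g-\alpha$ is bijective on $E_S$, so
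$E_S\subseteq\im(g-\alpha)$. This proves the ``only if'' part.

Now suppose that $E_S\cap\sC=\emptyset$, and fix $v\in\sC$. The set
$$P:=\{Z\in\sC^\vee\mid Z|_{E_S}=0,\ Z(v)=1\}$$
is non-empty and convex. It is compact because $v$ is an interior point of
$\sC$. The continuous map $Z\mapsto (Z\circ g)/Z(gv)$ sends $P$ to itself, so by
Brouwer's theorem there are $Z\in P$ and $\alpha\in\R$ with $Z\circ g=\alpha Z$.
By Lemma \ref{lemdual}, $\alpha\in\Sp(g,\sC)$. We have
$$W=E_{\{\alpha\}}\oplus\im\big((g-\alpha)^{\dim W}\big),$$
and $Z$ vanishes on the second summand. As $Z\neq0$, it does not vanish on
$E_{\{\alpha\}}$. Therefore $\alpha\notin S$.
\end{proof}

\section{The spectrum of the big cone}

Throughout this section we abbreviate $\la_i(f)$ and $\mu_i(f)$ to $\la_i$ and
$\mu_i$.

\begin{thm}[= Theorem \ref{thmbigintro}]\label{thmbig}
The set $\Sp(f^*,\Bigc(X))$ equals $\{\mu_1,\dots,\mu_d\}$.
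\end{thm}

The tool is Siu's inequality \cite[Theorem 2.2.15]{Laz04}. At the end of the
section we recall its proof, to make clear that the ground field plays no role.

\begin{lem}[Siu]\label{lemsiu}
Let $A,B$ be ample classes on a projective variety $Y$ of dimension $e\geq1$
over any field. If $(A^e)>e\,(A^{e-1}\cdot B)$, then $A-B$ is big.
Consequently, for all ample $A$ and $B$,
\begin{equation}\label{equsiu}
B\leq e\,\frac{(A^{e-1}\cdot B)}{(A^e)}\,A.
\end{equation}
\end{lem}

We draw two consequences from it, and prove them after the theorem.

\begin{lem}\label{lemmixed}
For $1\leq i\leq d$, put $m_i(n):=(L_{2n}^{i-1}\cdot L_n\cdot L^{d-i})$. Then
$$\lim_{n\to\infty}m_i(n)^{1/n}=\la_{i-1}\la_i.$$
\end{lem}

\begin{pro}\label{progap}
For $\alpha>0$ and $n\geq 0$, put
\begin{equation}\label{equH}
H_n:=\alpha^{-n}L_n+\alpha^nL_{-n}.
\end{equation}
If $\alpha\notin\{\mu_1,\dots,\mu_d\}$, then for every $c>0$ the class $H_n-cL$
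is big for all large $n$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thmbig}]
Both sets consist of positive numbers, so let $\alpha>0$.

Suppose that $\alpha\notin\{\mu_1,\dots,\mu_d\}$. By Proposition \ref{progap},
$H_n-2L$ is big for some $n$. This class is $Q(f^*)L$, where
$Q(t)=(t/\alpha)^n+(\alpha/t)^n-2$. The Laurent polynomial $Q$ vanishes at
$\alpha$, so $H_n-2L\in\im(f^*-\alpha)$. Hence
$\alpha\notin\Sp(f^*,\Bigc(X))$.

\medskip

Conversely, suppose that $f^*N-\alpha N$ is big. After scaling $N$, the class
$f^*N-\alpha N-L$ is big too. Since bigness is an open condition, there are
$0<\beta<\alpha<\gamma$ with
$$f^*N\geq\beta N\qquad\text{and}\qquad f^*N\geq\gamma N+L.$$
Write $N_n:=(f^n)^*N$. Iterating these inequalities gives, for $n\geq1$,
$$N_n\geq\beta^nN\qquad\text{and}\qquad
N_{2n}\geq\gamma^{n-1}N_{n+1}\geq\gamma^nN_n+\gamma^{n-1}L_n.$$
Choose $b>0$ with $-bL\leq N\leq bL$. Then
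$$\gamma^{-1}L_n\leq\gamma^{-n}N_{2n}-\beta^nN
\leq b\,(\gamma^{-n}L_{2n}+\beta^nL).$$
For $1\leq i\leq d$, intersect with $L_{2n}^{i-1}\cdot L^{d-i}$ to get
$$m_i(n)\leq b\gamma\,\big(\gamma^{-n}\delta_i(2n)+\beta^n\delta_{i-1}(2n)\big).$$
Taking $n$-th roots and using Lemma \ref{lemmixed}, we find
$$\la_{i-1}\la_i\leq\max\{\gamma^{-1}\la_i^2,\ \beta\la_{i-1}^2\}.$$
Thus $\mu_i\geq\gamma$ or $\mu_i\leq\beta$. In either case $\mu_i\neq\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{progap}]
By Lemma \ref{lemsiu}, it is enough to show that the ratio
$(H_n^d)/(H_n^{d-1}\cdot L)$ tends to infinity. Pullback by $f^n$ multiplies
both terms by $(\deg f)^n$. It sends $H_n$ to $\alpha^{-n}L_{2n}+\alpha^nL$ and
$L$ to $L_n$. Expanding and cancelling $\alpha^{dn}$, we obtain
$$\frac{(H_n^d)}{(H_n^{d-1}\cdot L)}=
\frac{\sum_{i=0}^d\binom{d}{i}\alpha^{-2in}\,\delta_i(2n)}
{\sum_{i=1}^d\binom{d-1}{i-1}\alpha^{-(2i-1)n}\,m_i(n)}.$$
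Put $a_i:=\la_i\alpha^{-i}$. By Lemma \ref{lemmixed}, the $n$-th root of this
ratio converges to
$$\frac{\max_{0\leq i\leq d}a_i^2}{\max_{1\leq i\leq d}a_{i-1}a_i}.$$
The hypothesis on $\alpha$ says that $a_{i-1}\neq a_i$ for every $i$. So
$a_{i-1}a_i<\max\{a_{i-1},a_i\}^2$, and the limit is greater than $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmixed}]
Fix $n$, and put $q_s:=(L_{2n}^s\cdot L_n^{i-s}\cdot L^{d-i})$ for
$0\leq s\leq i$. Thus $q_0=\delta_i(n)$, $q_{i-1}=m_i(n)$ and
$q_i=\delta_i(2n)$.

Let $0\leq s<i$. The line bundle $(f^{2n})^*L$ is ample and globally generated.
Let $Y$ be the common zero scheme of $s$ generic sections of it, that is, the
generic fibre of
$$\{(x,h_1,\dots,h_s)\mid h_1(x)=\dots=h_s(x)=0\}
\longrightarrow H^0(X,(f^{2n})^*L)^s.$$
The source is a vector bundle over $X$, hence integral. So $Y$ is a projective
variety of dimension $d-s\geq1$ over an extension of $\bk$. Intersection numbers
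on $Y$ are computed on $X$ by inserting the factor $L_{2n}^s$.

Apply \eqref{equsiu} on $Y$ with $A=L_n|_Y$ and $B=L_{2n}|_Y$. Since
$(L_{2n}^j\cdot L_n^{d-j})=(\deg f)^n\delta_j(n)$ for every $j$, we get
$$L_{2n}|_Y\leq d\,\frac{\delta_{s+1}(n)}{\delta_s(n)}\,L_n|_Y.$$
Intersecting with $L_n^{i-s-1}\cdot L^{d-i}$ gives
\begin{equation}\label{equq}
q_{s+1}\leq d\,\frac{\delta_{s+1}(n)}{\delta_s(n)}\,q_s.
\end{equation}
The case $s=i-1$ of \eqref{equq} bounds $q_{i-1}$ from below. The product of the
cases $s=0,\dots,i-2$ bounds it from above. As $\delta_0(n)=(L^d)$, the result is
$$\frac{\delta_{i-1}(n)\,\delta_i(2n)}{d\,\delta_i(n)}\leq m_i(n)\leq
d^{\,i-1}\,\frac{\delta_{i-1}(n)\,\delta_i(n)}{(L^d)}.$$
The $n$-th roots of both bounds converge to $\la_{i-1}\la_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemsiu}]
Decrease $A$ and increase $B$ by small ample classes to make them rational, and
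then scale both. This reduces us to very ample line bundles $A$ and $B$. After
adjoining a variable to the ground field, we may assume that it is infinite.

Take a divisor $D\in|B|$. A general section of $B$ is a non-zero-divisor on $D$,
so $h^0(D,mA-jB)\leq h^0(D,mA)$ for $j\geq0$. Using the restriction sequence for
$D$ a total of $m$ times, we get
\begin{align*}
h^0(Y,mA-mB)&\geq h^0(Y,mA)-m\,h^0(D,mA)\\
&=\frac{m^e}{e!}\big((A^e)-e\,(A^{e-1}\cdot B)\big)+O(m^{e-1}).
\end{align*}
So $A-B$ is big. To obtain \eqref{equsiu}, apply this to $tA$ and $B$, and let
$t$ decrease to $e\,(A^{e-1}\cdot B)/(A^e)$.
\end{proof}

\section{Invariant faces of the cone of curves}

By a \emph{face} of $\NE(X)$ we mean a convex subcone $F$ containing $0$ such
that, for $Z,Z'\in\NE(X)$, the condition $Z+Z'\in F$ forces $Z,Z'\in F$.

\begin{pro}\label{proface}
Let $F\neq\{0\}$ be a face of $\NE(X)$ with $f_*F\subseteq F$. Then there is a
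periodic subvariety $V$ of positive dimension with the following property. If
$D\in N^1(X)_\R$ is negative on $F\setminus\{0\}$, then $D|_V$ is not big.
\end{pro}

\begin{proof}
For a set $\sA$ of curves in $X$, let $K(\sA)$ be the closed convex cone
generated by their classes, with $K(\emptyset)=\{0\}$. Call $\sA$
\emph{negligible} if $K(\sA)\cap F=\{0\}$. Subsets of negligible sets are
negligible, and we have two further rules.
\begin{enumerate}
\item \emph{If $\sA$ and $\sB$ are negligible, so is $\sA\cup\sB$.} The cone
$K(\sA)+K(\sB)$ is closed: if a sequence of sums converges, then the summands
have bounded $L$-degree, and so converge along a subsequence. Hence
$K(\sA\cup\sB)=K(\sA)+K(\sB)$, and the rule holds because $F$ is a face.
\item \emph{If $f(\sA):=\{f(C)\mid C\in\sA\}$ is negligible, so is $\sA$.}
Indeed, $f_*$ is injective and maps $K(\sA)\cap F$ into $K(f(\sA))\cap F$.
\end{enumerate}

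For a closed subset $Y\subseteq X$, let $\sA_Y$ be the set of curves which are
not contained in $Y$. Call $Y$ a \emph{carrier} if $\sA_Y$ is negligible. The
whole of $X$ is a carrier. Since $\sA_{Y\cap Y'}=\sA_Y\cup\sA_{Y'}$, rule (1)
shows that the intersection of two carriers is a carrier. As $X$ is Noetherian,
there is a smallest carrier, which we now denote by $Y$. It contains a curve,
for otherwise $K(\sA_Y)=\NE(X)$, which contains $F\neq\{0\}$.

We have $f(\sA_{f^{-1}(Y)})\subseteq\sA_Y$, so $f^{-1}(Y)$ is a carrier by rule
(2). Minimality gives $Y\subseteq f^{-1}(Y)$, that is, $f(Y)\subseteq Y$. Being
finite, $f$ induces a self-map of the finite set of irreducible components of
$Y$ of maximal dimension. One of these components is therefore periodic. Call it
$V$.

Suppose that $D|_V$ is big, and write $D|_V\equiv A+E$ with $A$ ample and $E$
effective. Let $\sB$ be the set of curves in $V$ which are not contained in
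$\Supp E$. Then $D$ is non-negative on $K(\sB)$. If $D$ is negative on
$F\setminus\{0\}$, it follows that $\sB$ is negligible. Let $Y'$ be the union of
$\Supp E$ and the components of $Y$ other than $V$. Then
$\sA_{Y'}\subseteq\sA_Y\cup\sB$, so $Y'$ is a carrier by rule (1). This is
impossible, because $Y'\subsetneq Y$.
\end{proof}

\section{The spectrum of the ample cone}

It remains to apply Proposition \ref{proface} to the curve classes whose degrees
grow at most like $\alpha^n$ in both time directions.

\begin{thm}[= Theorem \ref{thmampintro}]
A real number $\alpha$ lies in $\Sp(f^*,\Amp(X))$ if and only if
$\alpha=\mu_i(V,f)$ for some irreducible periodic subvariety $V$ and some
$1\leq i\leq\dim V$.
\end{thm}

\begin{proof}
We may assume that $\alpha>0$. Suppose first that $M:=f^*N-\alpha N$ is ample,
and let $V$ be a subvariety of positive dimension with $f^r(V)=V$. The class
$$(f^r)^*N-\alpha^rN=\sum_{j=0}^{r-1}\alpha^{r-1-j}(f^j)^*M$$
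is ample, so its restriction to $V$ is big. Theorem \ref{thmbig} for $f^r|_V$
gives $\alpha\neq\mu_i(V,f)$ for all $i$.

\medskip

Now let $\alpha\in\Sp(f^*,\Amp(X))$, and put
$$F:=\Big\{Z\in\NE(X)\ \Big|\
\sup_{n\in\Z}\alpha^{-n}(L_n\cdot Z)<\infty\Big\}.$$
This is a face, since every $L_n$ is non-negative on $\NE(X)$. We have
$f_*F\subseteq F$, since $(L_n\cdot f_*Z)=(L_{n+1}\cdot Z)$. By Lemma
\ref{lemdual}, there is a nonzero $Z_0\in\NE(X)$ with $f_*Z_0=\alpha Z_0$, and
$Z_0\in F$. Let $V$ be the subvariety given by Proposition \ref{proface}, and
choose $r\geq 1$ with $f^r(V)=V$.

Define $H_n$ by \eqref{equH}. For each $Z\in F$, the sequence $(H_n\cdot Z)$ is
bounded. The linear span of $F$ has a basis contained in $F$, so the linear
forms $H_n$ have uniformly bounded norms on this span. Since
$\|Z\|/(L\cdot Z)$ is bounded on $\NE(X)\setminus\{0\}$, there is $c>0$ such
that
$$(H_n\cdot Z)<c\,(L\cdot Z)\qquad
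\text{for all } n\geq0 \text{ and all } Z\in F\setminus\{0\}.$$
By the choice of $V$, none of the classes $(H_n-cL)|_V$ is big.

Put $h:=f^r|_V$. Restriction to $V$ intertwines the invertible maps $(f^r)^*$
and $h^*$, so $L_{rn}|_V=(h^*)^n(L|_V)$ for all $n\in\Z$. Hence $H_{rn}|_V$ is
the $n$-th class \eqref{equH} formed from $h$, $L|_V$ and $\alpha^r$.
Proposition \ref{progap}, applied to $h$, now forces $\alpha^r=\mu_i(h)$ for
some $i$. In other words, $\alpha=\mu_i(V,f)$.
\end{proof}

The second formulation in Theorem \ref{thmampintro} follows by applying Theorem
\ref{thmbig} to each $f^r|_V$.

\end{document}
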